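\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\GF}{\Gamma_F}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Zeta integrals beyond the full torus]
{Archimedean zeta integrals on $SO_{2n+1}\times GL_m$ and $GL_n\times GL_m$ beyond the full torus}
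\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the class one archimedean zeta integral on $SO_{2n+1}\times GL_m$ for all $n$ and $m$, at real and at complex places. Ishii and Stade had treated $m=n-1$, $n$ and $n+1$. In general the integral equals the expected quotient of $L$-factors times an explicit Barnes-type integral over the spectrum of $GL_k$, where $k=n-m$ or $k=m-n-1$.

We then show that Bump's full torus condition cannot be relaxed. If $m\ne n,n+1$, the zeta integral divided by the expected quotient has infinitely many zeros. This remains so when the class one vectors are replaced by arbitrary $K$-finite vectors of the same representations. For $GL_n\times GL_m$ with $m\le n-2$, we prove the corresponding statement for all irreducible generic representations.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the archimedean factors of the Rankin--Selberg integrals on $SO_{2n+1}\times GL_m$ and $GL_n\times GL_m$, in the cases where they are not integrals over the full torus.

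Let $\pi$ and $\pi'$ be generic cuspidal automorphic representations of $SO_{2n+1}$ and $GL_m$. Global zeta integrals for $L(s,\pi\times\pi')$ were found by Gelbart and Piatetski-Shapiro \cite{GPR} for $m=n,n+1$, by Ginzburg \cite{Gi} for $m\le n$, and by Soudry \cite{So1}, \cite{So2} for $m>n$. They unfold to Euler products. Whatever $n$ and $m$ may be, the factor at an unramified finite place $v$ is $L(s,\pi_v\times\pi'_v)/L(2s,\pi'_v,\wedge^2)$. In the same way, the integrals of \cite{JPS} on $GL_n\times GL_m$ yield $L(s,\pi_v\times\pi'_v)$. Bump \cite{Bu} predicted that such identities persist for class one vectors at an archimedean place, provided the local integral runs over the full torus.

This prediction was proved by Stade \cite{St1}, \cite{St2} for $GL_n\times GL_{n-1}$ and $GL_n\times GL_n$, and by Ishii and Stade \cite{IS1} for $SO_{2n+1}\times GL_n$ and $SO_{2n+1}\times GL_{n+1}$. The paper \cite{IS1} also goes one step beyond the full torus. For $GL_n\times GL_{n-2}$ and $SO_{2n+1}\times GL_{n-1}$, it shows that the zeta integral contains a single Barnes integral as an extra factor, extending \cite{HM} and \cite{IMo}. Later work has treated representations that are not of class one (Ishii and Miyazaki \cite{IMi}, Humphries \cite{Hu}, Humphries and Jo \cite{HJ}) and the pairs $SO_{2n}\times GL_n$ and $Sp_{2n}\times GL_n$ (Ishii and Stade \cite{IS2}). These Rankin--Selberg evaluations again concern the full torus. We know of no general evaluation on $SO_{2n+1}\times GL_m$ for $m\le n-2$ or for $m\ge n+2$.

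Our main result, Theorem \ref{main}, covers every pair $(n,m)$. Let $F=\R$ or $\C$. Let $b\in\C^n$ and $a\in\C^m$ be the parameters of class one principal series of $SO_{2n+1}(F)$ and $GL_m(F)$, and put $c_j=a_j+s-\frac12$. Let $k=n-m$ if $m\le n$, and $k=m-n-1$ if $m>n$. We prove that the class one zeta integral is
\[
J_{n,m;a,b}(s)=\frac{\prod_{i,j}\GF(s+a_j\pm b_i)}{\prod_{j<j'}\GF(2s+a_j+a_{j'})}
\int_{(\sigma+i\R)^k}\Theta(w)\,W^A_{-w}(1_k)\,d\mu_k(w)
\]
for $\sigma$ large. Here $\GF(x\pm y)=\GF(x+y)\GF(x-y)$, $W^A_{-w}$ is the class one Whittaker function on $GL_k$, $d\mu_k$ is the Plancherel measure \eqref{mu}, and
\begin{equation}\label{Theta}
\Theta(w)=
\begin{cases}
\dfrac{\prod_{p,i}\GF(w_p\pm b_i)}{\prod_{p,j}\GF(\frac12+w_p\pm c_j)\,\prod_{p<p'}\GF(w_p+w_{p'})}&\text{if } m\le n,\\[4mm]
\dfrac{\prod_{p,j}\GF(w_p\pm c_j)}{\prod_{p,i}\GF(\frac12+w_p\pm b_i)\,\prod_{p\le p'}\GF(w_p+w_{p'})}&\text{if } m>n.
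\end{cases}
\end{equation}
The indices run over $1\le i\le n$, $1\le j,j'\le m$ and $1\le p,p'\le k$. For $k=0$ the integral over $w$ is to be read as $1$.

It is natural to ask whether the extra factor can reduce to a nonzero polynomial, for special parameters or for better chosen $K$-finite vectors. For $GL_n\times GL_m$ with $m\le n-2$, Humphries and Jo \cite[\S1.3]{HJ} record the expectation that it cannot. We prove more: the quotient of a $K$-finite zeta integral by its $L$-factor always has infinitely many zeros. This is shown in Theorem \ref{GLzeros} for all irreducible generic representations of $GL_n\times GL_m$ with $m\le n-2$. It is shown in Theorem \ref{SOzeros} for all class one principal series of $SO_{2n+1}\times GL_m$ with $m\ne n,n+1$. We do not treat other representations in the orthogonal case.

Our method has several sources. For $m=n-1$, Ishii and Stade insert one more torus variable, recognize the Mellin transform in that variable as a zeta integral on $SO_{2n+1}\times GL_n$, and invert. We insert $k$ variables and use the Whittaker transform on $GL_k$. Expansions of this kind are familiar from the Toda chain \cite{KL}, \cite{IoS}, \cite{BDK}; in the degenerate case $m=0$ our formula becomes that of Iorgov and Shadura \cite{IoS}. For $m>n+1$ we enlarge the orthogonal group instead, and apply the $GL_m\times GL_k$ functional equation under the integral sign. This idea comes from Soudry's proof of the multiplicativity of gamma factors \cite{So1}. The quotient $\Theta$ has the shape found at unramified finite places in \cite{GiPR} and \cite{KMS}. The evaluations of \cite{IS1} for $m=n,n+1$ are an input to our argument.

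The paper is arranged as follows. Section 1 fixes normalizations and proves two lemmas on Whittaker functions. Section 2 recalls what we need about $GL_n\times GL_m$ and proves the theorem on zeros there. Section 3 contains the evaluation on $SO_{2n+1}\times GL_m$, first for $m<n$ and then for $m>n+1$, and ends with $K$-finite data. Results of \cite{IS1} are cited by their numbers in the arXiv version.

\section{Preliminaries on Whittaker functions}

\subsection{Groups and measures}

Let $d=[F:\R]$, let $|\cdot|_F$ be the normalized absolute value, let $\psi(x)=\exp(2\pi i\tr_{F/\R}x)$, and let $dx$ be the self-dual measure on $F$. We put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. To add a scalar to a vector means to add it to each coordinate. Right translation is denoted by $R$.

Let $V_{2r}$ be the $F$-space with basis $e_{\pm1},\dots,e_{\pm r}$ and symmetric form $(e_i,e_j)=\delta_{i,-j}$. Put $V_{2r+1}=V_{2r}\oplus F(e_{r+1}+e_{-r-1})$ and $SO_j=SO(V_j)$, so that $SO_j\subset SO_{j+1}$. We regard $GL_r=GL_r(F)$ as the subgroup of $SO_{2r}$ preserving $\langle e_1,\dots,e_r\rangle$ and $\langle e_{-1},\dots,e_{-r}\rangle$, through its action on the former. We write $v\wedge v'$ for the endomorphism $x\mapsto (v',x)v-(v,x)v'$.

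Let $G$ be $GL_r$, $SO_{2r}$ or $SO_{2r+1}$. As simple root vectors we take $e_j\wedge e_{-j-1}$ $(j<r)$, together with $e_{r-1}\wedge e_r$ for $SO_{2r}$ $(r\ge2)$ and $e_r\wedge(e_{r+1}+e_{-r-1})$ for $SO_{2r+1}$. They determine a maximal unipotent subgroup $N$, and a character $\psi$ of $N$ with $\psi(\exp xX)=\psi(x)$ for each of these vectors $X$. Let $K$ consist of the elements of $G$ that are unitary for the Hermitian form making the $e_i$ orthonormal. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$. On $A_r=\{\diag(t_1,\dots,t_r)\mid t_j>0\}$ we use
\[
y_j=t_j/t_{j+1}\ \ (j<r),\qquad y_r=t_r,\qquad dt=(2d)^r\prod_j dt_j/t_j .
\]
Unipotent groups carry the product of the measures $dx$ in Chevalley coordinates. The measure on $N\bs G$ is $\delta^{-1}(t)\,dt\,d\kappa$, where $\delta$ is the modulus character of $A_rN$ and $K$ has volume $1$.

All representations are smooth Fr\'echet representations of moderate growth and finite length. We shall use the following consequence of the Banach--Steinhaus theorem without comment. If an integrand depends linearly and continuously on a vector, and its integral converges absolutely for every vector, then the integral of its absolute value is a continuous seminorm.

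\subsection{Class one Whittaker functions}

Let $G=GL_r$ or $SO_{2r+1}$. If $W$ is a Whittaker function and $X$ is the root vector of a simple root $\alpha$, then
\begin{equation}\label{rootder}
(R(X)^\ell W)(t)=(2\pi i d\,t^\alpha)^\ell\, W(t)\qquad(t\in A_r).
\end{equation}
Hence, by moderate growth, there is $q$ depending only on the representation such that
\begin{equation}\label{gauge}
|W(ut\kappa)|\ll_\ell \|t\|^q\prod_{\alpha\text{ simple}}(1+t^\alpha)^{-\ell}\qquad(u\in N,\ t\in A_r,\ \kappa\in K)
\end{equation}
for every $\ell$.

For $\lambda\in\C^r$ put $\phi_\lambda(\ov ut\kappa)=\delta^{-1/2}(t)\prod_j|t_j|_F^{\lambda_j}$, where $\ov u$ lies in the group opposite to $N$. The class one Whittaker function is the normalized Jacquet integral
\begin{equation}\label{Jacquet}
W_\lambda(g)=\prod_{\alpha>0}\GF(1-\langle\lambda,\alpha^\vee\rangle)\int_N\phi_\lambda(ug)\psi^{-1}(u)\,du .
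\end{equation}
It converges when $\re\langle\lambda,\alpha^\vee\rangle<0$ for all $\alpha>0$, and extends to an entire Weyl-invariant function of $\lambda$ \cite{J1}. We write $W^A_\lambda$ for $GL_r$ and $W^B_\lambda$ for $SO_{2r+1}$, and we put $\wh W_\lambda=\delta^{-1/2}W_\lambda$ on $A_r$.

Choose a Weyl conjugate $\lambda'$ of $\lambda$ with $\re\langle\lambda',\alpha^\vee\rangle\le0$ for all $\alpha>0$. We let $\cW_\lambda$ be the space of Whittaker functions of the principal series containing $\phi_{\lambda'}$. By Kostant's theorem on the cyclicity of the class one vector for dominant parameters \cite{Kos}, $W_\lambda$ generates $\cW_\lambda$. A bar, as in $\ov W_\lambda$ or $\ov\cW_\lambda$, means that $\psi$ has been replaced by $\psi^{-1}$. This does not change the restriction of $W_\lambda$ to $A_r$.

In this normalization, Hashizume's expansion \cite[Theorem 7.8]{Ha} reads, for generic $\lambda$,
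\[
\wh W_\lambda=\sum_{\lambda'}\Bigl[\prod_{\alpha>0}\GF(-\langle\lambda',\alpha^\vee\rangle)\Bigr]M_{\lambda'} .
\]
Here $\lambda'$ runs over the Weyl orbit of $\lambda$. The function $M_\lambda$ is $\prod_jt_j^{d\lambda_j}$ times a power series in the $t^{2\alpha}$ with constant term $1$, and it is determined by
\begin{equation}\label{Toda}
\Delta M_\lambda=d^2\Bigl(\sum_j\lambda_j^2\Bigr)M_\lambda,\qquad
\Delta=\sum_j\Bigl(t_j\frac{\partial}{\partial t_j}\Bigr)^2-4\pi^2d^2\sum_{\alpha\text{ simple}}\langle\alpha,\alpha\rangle t^{2\alpha}.
\end{equation}
For $F=\R$, our $\wh W_\lambda$ are the functions used in \cite{IS1}; see \cite[\S1.2]{IS1} and \cite[Theorem 3.1]{I}. Let $\rho^\vee$ be half the sum of the positive coroots. Since $\Gamma_\C(z)=2^{1-z}\Gamma_\R(2z)$, comparison of the two expansions gives
\begin{equation}\label{RC}
\wh W_\lambda^{F=\C}(t)=2^{\dim N}\,\wh W_{2\lambda}^{F=\R}(2^{\rho^\vee}t),
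\end{equation}
where $\dim N$ is the number of positive roots.

The integrals in \cite[Propositions 1.2 and 1.3]{IS1} express $\wh W_\lambda(t)$ as the Laplace transform, in $\lambda$, of a positive measure. With \eqref{RC}, this gives
\begin{equation}\label{positive}
|\wh W_\lambda|\le\wh W_{\re\lambda},\qquad |W_\lambda(g)|\ll\|g\|^q\quad\text{uniformly for $\re\lambda$ bounded.}
\end{equation}
We also have $\wh W^A_{\lambda+z}(t)=|\det t|_F^z\wh W^A_\lambda(t)$ and, by \cite[Corollary 1.6]{IS1},
\begin{equation}\label{dual}
\wh W^A_{-\lambda}(t^\vee)=\wh W^A_\lambda(t),\qquad t^\vee=\diag(t_r^{-1},\dots,t_1^{-1}).
\end{equation}

\begin{prop}[{\cite[Theorem 3.2]{IS1}}]\label{base}
Let $r=n$ or $n+1$. Let $\lambda\in\C^r$ and $b\in\C^n$ satisfy $\re(\lambda_j\pm b_i)>0$. Then
\[
\int_{A_n}\wh W^A_\lambda(\diag(t,1_{r-n}))\,\wh W^B_b(t)\,dt=\frac{\prod_{i,j}\GF(\lambda_j\pm b_i)}{\prod_{j<j'}\GF(\lambda_j+\lambda_{j'})},
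\]
provided the integral converges absolutely.
\end{prop}

\begin{proof}
For $F=\R$, the cited theorem gives this at $\lambda+z$ for $\re z$ large. By convexity the integral converges absolutely for all $\re z\ge0$, so the identity continues to $z=0$. For $F=\C$, apply \eqref{RC}. Each side is then its real counterpart at $(2\lambda,2b)$, multiplied by $2$ raised to the power $\frac12r(r-1)+n^2+n-(2n+1-r)\sum_j\lambda_j$.
\end{proof}

\subsection{Descent to a Levi subgroup}

Let $G=GL_r$ or $SO_{2r+1}$, and let $P=MU_P$ be the stabilizer of $\langle e_1,\dots,e_p\rangle$. Thus $M=GL_p\times G'$ with $G'$ of the same type as $G$. Let $\ov U_P$ be the opposite unipotent radical and $\delta_P$ the modulus character. Let $W^M_\lambda$ be the product of the class one Whittaker functions on the two factors of $M$. The next lemma takes the place of \cite[Proposition 1.4]{IS1}.

\begin{lem}\label{descent}
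Let $\Omega\subset\R^r$ be bounded. There is $z_0$ with the following property. Suppose that $\re\lambda+z(1^p,0^{r-p})\in\Omega$ for some $z>z_0$. Let $\varphi$ be continuous on $G$, with $\varphi(ug\kappa)=\psi^{-1}(u)\varphi(g)$ for $u\in N$ and $\kappa\in K$. Then
\[
\int_{N\bs G}\varphi\, W_\lambda\,dg=\prod_{\alpha\text{ in }U_P}\GF(1-\langle\lambda,\alpha^\vee\rangle)
\int_{(N\cap M)\bs M}\int_{\ov U_P}\varphi(\ov uh)\,W^M_\lambda(h)\,\delta_P^{1/2}(h)\,d\ov u\,dh,
\]
provided the right side converges absolutely. In that case so does the left side.
\end{lem}

\begin{proof}
Put $\Phi_\lambda(\ov uh\kappa)=\delta_P^{-1/2}(h)W_\lambda^M(h)$ for $\ov u\in\ov U_P$, $h\in M$ and $\kappa\in K$. We claim that
\begin{equation}\label{stages}
W_\lambda(g)=\prod_{\alpha\text{ in }U_P}\GF(1-\langle\lambda,\alpha^\vee\rangle)\int_{U_P}\Phi_\lambda(ug)\psi^{-1}(u)\,du .
\end{equation}
Where \eqref{Jacquet} converges, this follows by integrating over $N\cap M$ first. We may enlarge $\Omega$ to an open ball meeting that region.

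Write $u\in U_P$ as $\ov uh\kappa$. In an orthonormal basis beginning with $e_1,\dots,e_p$, the first $p$ rows of $u$ are $(1_p,x)$, and the entries of $u^{\pm1}$ are polynomials in $x$. The $GL_p$-component $h_1$ of $h$ satisfies $h_1h_1^*=1+xx^*$. So $|\det h_1|_F\gg\|u\|^\epsilon$ for some $\epsilon>0$, while $\|h\|\le\|u\|$. By \eqref{positive} we get $|\Phi_\lambda(ug)|\ll_g\|u\|^{q-\epsilon z}$, with $q$ depending only on $\Omega$. Hence for $z>z_0$ the integral in \eqref{stages} converges absolutely and is holomorphic in $\lambda$. This proves the claim.

Now insert \eqref{stages} on the left of the asserted identity and unfold. The integral becomes that of $\varphi\Phi_\lambda$ over $(N\cap M)\bs G$. The Haar measure of $G$ is $\delta_P^{-1}(h)\,du\,dh\,d\kappa$ in the coordinates $uh\kappa$. Applying the Cartan involution shows that it is $\delta_P(h)\,d\ov u\,dh\,d\kappa$ in the coordinates $\ov uh\kappa$. This gives the right side, whose absolute convergence justifies each step.
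\end{proof}

The lemma also holds with $\psi$ and $\psi^{-1}$ interchanged. For $GL_r$ one may add any scalar to $\lambda$, since a power of $|\det|_F$ can be absorbed in $\varphi$.

\subsection{The Whittaker transform on $GL_k$}

Put
\begin{equation}\label{mu}
d\mu_k(w)=\frac{1}{k!\,(4\pi i)^k}\,\frac{dw_1\cdots dw_k}{\prod_{p\ne p'}\GF(w_p-w_{p'})} .
\end{equation}
The Whittaker--Plancherel theorem states that $\varphi\mapsto\int_{A_k}\varphi(t)\wh W^A_w(t)\,dt$ extends to a unitary map from $L^2(A_k)$ onto the space of symmetric functions in $L^2((i\R)^k,d\mu_k)$. It is due to Semenov-Tian-Shansky and Wallach; see \cite[Chapter 15]{Wa}, or \cite{Koz} for an independent proof. The complex case follows from the real case by \eqref{RC}.

For a symmetric function $g$ on $(i\R)^k$, let $\|g\|_\ell$ be the $L^2$-norm of $(1+|w|^2)^\ell g(w)$.

\begin{lem}\label{inversion}
Let $D$ be a differential operator on $A_k$. There is $\ell$ such that, uniformly for $t$ in compact sets,
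\[
\int_{(i\R)^k}|g(w)\,D\wh W^A_{-w}(t)|\,d\mu_k(w)\ll\|g\|_\ell .
\]
If all $\|g\|_\ell$ are finite, then the inverse transform of $g$ is $\check g(t)=\int g(w)\wh W^A_{-w}(t)\,d\mu_k(w)$, and this may be differentiated under the integral sign.
\end{lem}

\begin{proof}
First let $g$ be bounded with compact support. Then $\check g$ is the inverse transform of $g$, because $\wh W^A_{-w}$ is the complex conjugate of $\wh W^A_w$. The operator $\Delta$ of \eqref{Toda} is elliptic. So interior estimates, Sobolev's lemma and unitarity give, for a suitable $\ell$,
\[
|D\check g(t)|\ll\sum_{j\le\ell}\|\Delta^j\check g\|_{L^2}\ll\|g\|_\ell .
\]
Multiplying $g$ by a suitable symmetric function of modulus one gives the stated inequality. Both assertions for general $g$ follow by truncation.
\end{proof}

\section{Archimedean zeta integrals on $GL_n\times GL_m$}

\subsection{Functional equation and convergence}

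Let $n>m$. Let $\pi$ and $\pi'$ be representations of $GL_n$ and $GL_m$, each of them irreducible and generic or else a principal series. For $W\in\cW(\pi,\psi)$ and $W'\in\cW(\pi',\psi^{-1})$ put
\begin{align*}
Z(s,W,W')&=\int_{N\bs GL_m}W\begin{pmatrix}g&\\&1_{n-m}\end{pmatrix}W'(g)\,|\det g|_F^{s-(n-m)/2}\,dg,\\
Z^\vee(s,W,W')&=\int_{N\bs GL_m}\int_{M_{n-m-1,m}(F)}W\begin{pmatrix}g&&\\x&1_{n-m-1}&\\&&1\end{pmatrix}W'(g)\,|\det g|_F^{s-(n-m)/2}\,dx\,dg .
\end{align*}
Let $\omega_r\in GL_r$ be the antidiagonal permutation matrix, and let $W^\vee(g)=W(\omega_n{}^tg^{-1})$.

\begin{prop}[{\cite[Theorems 2.1 and 2.3]{J2}}]\label{JacquetRS}
Both integrals converge absolutely in a right half-plane depending only on $\pi$ and $\pi'$. Their quotients by $L(s,\pi\times\pi')$ extend to entire functions, which for each $s$ are continuous in $W$. The function $Z(s,W,W')$ is bounded at infinity in vertical strips, and
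\[
\frac{Z^\vee(1-s,R(\diag(1_m,\omega_{n-m}))W^\vee,(W')^\vee)}{L(1-s,\pi^\vee\times(\pi')^\vee)}=\varepsilon\,\frac{Z(s,W,W')}{L(s,\pi\times\pi')} .
\]
Here $\varepsilon$ is a nonzero constant, equal to $1$ for class one principal series.
\end{prop}

We apply this equation to the contragredients and substitute $g\to\omega_m{}^tg^{-1}$. For $W\in\cW^A_a$ and $W'\in\ov\cW^A_{a'}$, the result is
\begin{equation}\label{FE}
\frac{Z^\vee(s,W,W')}{\prod_{i,j}\GF(s+a_i+a_j')}=\frac{Z^\flat(s,W,W')}{\prod_{i,j}\GF(1-s-a_i-a_j')},
\end{equation}
where
\[
Z^\flat(s,W,W')=\int_{N\bs GL_m}W\begin{pmatrix}&1_{n-m}\\g&\end{pmatrix}W'(g)\,|\det g|_F^{s-1+(n-m)/2}\,dg
\]
converges absolutely in a left half-plane.

We shall also need the following form of a standard estimate.

\begin{lem}\label{conv}
Let $r=m+k$ with $k\ge1$, and let $q\ge0$. Suppose that $\varphi$ is a measurable function on $GL_r$ such that $|\varphi(ut\kappa)|\ll_\ell\|t\|^q\prod_{j=1}^r(1+y_j)^{-\ell}$ for every $\ell$. For $h\in A_k$ put
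\[
I(h)=\int_{A_m}\int_{M_{k,m}(F)}\Bigl|\varphi\Bigl(\begin{pmatrix}1_m&\\x&1_k\end{pmatrix}\begin{pmatrix}t&\\&h\end{pmatrix}\Bigr)\Bigr|\,\|t\|^q|\det t|_F^\sigma\,dx\,dt .
\]
There is $\sigma_0$, depending only on $q$ and $r$, such that $I(1)<\infty$ for $\sigma\ge\sigma_0$, and
\[
\int_{A_k}I(h)\,\|h\|^q|\det h|_F^{\sigma'}\,dh<\infty\qquad\text{for }\sigma\ge\sigma_0,\ \ \sigma'-\sigma\ge\sigma_0 .
\]
\end{lem}

\begin{proof}
We move $\diag(t,h)$ to the left by a change of the variable $x$, at the cost of increasing $q$. Let $\tau\in A_r$ be the Iwasawa component of $\bigl(\begin{smallmatrix}1&\\x&1\end{smallmatrix}\bigr)$. Write $|x|$ for the operator norm of $x$. Then $\det\tau=1$, $\|\tau\|\le1+|x|$, and
\[
\Lambda:=|\tau_{m+1}\cdots\tau_r|_F=|\det(1+xx^*)|_F^{1/2}\gg1+|x| .
\]
The argument of $\varphi$ has Iwasawa component $t'=\diag(t,h)\tau$, with coordinates $y_j'$. Both $\|t\|$ and $\|h\|$ are at most $\|t'\|(1+|x|)$, and
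\[
|\det t|_F^\sigma\,|\det h|_F^{\sigma'}=|\det t'|_F^\sigma\,|t'_{m+1}\cdots t'_r|_F^{\sigma'-\sigma}\,\Lambda^{\sigma-\sigma'} .
\]
Taking $t'$ and $x$ as variables proves the second assertion.

Now let $h=1$ and let $\sigma$ be large. For a fixed $q'$ and every $\ell$, the integrand is $\ll(1+|x|)^{q'}\prod_j\min(y_j',(y_j')^{-\ell})$. Since $\Lambda\le\prod_{j>m}\max(1,y_j')^{dk}$, this is
\[
\ll(1+|x|)^{q'-\ell/(dk)}\prod_{j\le m}\min(y_j',1/y_j').
\]
This is integrable in $x$ and $y_1',\dots,y_m'$ for large $\ell$.
\end{proof}

\subsection{The case $m\le n-2$}

Here and below, the zero function is counted as having infinitely many zeros.

\begin{thm}\label{GLzeros}
Let $m\le n-2$, and let $\pi$ and $\pi'$ be irreducible generic representations of $GL_n(F)$ and $GL_m(F)$. Let $E(s)$ be a finite linear combination, with coefficients in $\C[s]$, of quotients $Z(s,W,W')/L(s,\pi\times\pi')$ in which $W$ is $K$-finite. Then there is $C$ such that
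\begin{equation}\label{GLdecay}
|E(s)|\le C^s\,s^{-dm(n-m-1)s/2}\qquad\text{for all large real }s,
\end{equation}
and $E$ has infinitely many zeros. In particular, $E$ is never a nonzero polynomial.
\end{thm}

\begin{proof}
Realize $\pi$ as the space of smooth vectors in a Hilbert representation. There are $q$ and finitely many elements $D_i$ of the enveloping algebra such that $|W_v(g)|\le\|g\|^q\sum_i\|\pi(D_i)v\|$ for all $v$. A $K$-finite vector $v$ is analytic \cite[3.4.9]{Wa}. So for a simple root vector $X$, Cauchy's inequalities give $\|\pi(D_i)\pi(X)^\ell v\|\le C^{\ell+1}\ell!$. We multiply \eqref{rootder} by $\epsilon^\ell/\ell!$, with $\epsilon>0$ small, and sum the absolute values over $\ell$. As the $K$-translates of $v$ span a finite-dimensional space, we obtain, with a smaller $\epsilon$,
\begin{equation}\label{expdecay}
|W_v(ut\kappa)|\ll\|t\|^q\exp(-\epsilon(y_1+\dots+y_{n-1})).
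\end{equation}

For $\sigma=\re s$ large, \eqref{expdecay} and the moderate growth of $W'$ give
\begin{equation}\label{Zbound}
|Z(s,W,W')|\ll\prod_{j=1}^m\int_0^\infty y^{dj\sigma}(y^{q'}+y^{-q'})e^{-\epsilon y}\,\frac{dy}y\le C^\sigma\sigma^{dm(m+1)\sigma/2}.
\end{equation}
Since $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$, the factor $L(s,\pi\times\pi')$ is a product of $dnm$ translates of $\Gamma_\R(s)$. For large real $s$ its modulus is therefore at least $C^{-s}s^{dnms/2}$. This proves \eqref{GLdecay}.

Next we show that the entire function $E$ has order at most $1$. The reciprocal $L$-factors have order $1$. So the required bound holds in a right half-plane by \eqref{Zbound}, and in vertical strips by Proposition \ref{JacquetRS}. For a left half-plane we use the functional equation, and must bound $Z^\vee(s,W,W')$ for $K$-finite $W$ and large $\sigma$. In that integral the argument of $W$ lies in $GL_{n-1}$. If $y_1,\dots,y_{n-1}$ are its Iwasawa coordinates, then $|\det g|_F=\prod_jy_j^{dj}$. For a fixed large $\sigma_0$ and $\sigma\ge\sigma_0$, we thus have
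\[
|\det g|_F^{\sigma-\sigma_0}\exp\bigl(-\tfrac\epsilon2(y_1+\dots+y_{n-1})\bigr)\le\sigma^{C\sigma}.
\]
So \eqref{expdecay} and Lemma \ref{conv}, with $r=n-1$, give $|Z^\vee(s,W,W')|\ll\sigma^{C\sigma}$, as required.

If $E$ had only finitely many zeros, Hadamard's theorem would make it a nonzero polynomial times $e^{\gamma s}$ for some $\gamma\in\C$. This contradicts \eqref{GLdecay}.
\end{proof}

\section{Archimedean zeta integrals on $SO_{2n+1}\times GL_m$}

\subsection{The zeta integrals}\label{setup}

Fix $n,m\ge1$, $a\in\C^m$ and $b\in\C^n$. Let $c$, $k$ and $\Theta$ be as in the Introduction, and put
\[
\cL(s)=\frac{\prod_{i,j}\GF(s+a_j\pm b_i)}{\prod_{j<j'}\GF(2s+a_j+a_{j'})} .
\]
A \emph{section} is a family of smooth maps $\mathbf f_s:SO_{2m}\to\cW_a^A$, whose restriction to $K$ is independent of $s$, such that
\[
\mathbf f_s(u\gamma g)=|\det\gamma|_F^{s+(m-2)/2}\,R(\gamma)\mathbf f_s(g)
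\]
for $\gamma\in GL_m$ and $u=\exp\sum x_{ij}e_i\wedge e_j$ $(1\le i<j\le m)$. We put $f_s(g)=\mathbf f_s(g)(1)$. The class one section $\mathbf f_s^\circ$ takes the value $W_a^A$ on $K$.

Let $W\in\ov\cW_b^B$. For $m\le n$, let $\ov X$ be the group of matrices $\ov x=\bigl(\begin{smallmatrix}1_m&\\x&1_k\end{smallmatrix}\bigr)$ in $GL_n$, and put
\[
J(s,W,f)=\int_{N\bs SO_{2m}}\int_{\ov X}W(\ov xg)\,f_s(g)\,dx\,dg .
\]
For $m>n$, let $\ov X$ be the group of elements $\ov x=\exp\sum x_{ij}\,e_{-i}\wedge e_{-j}$, the sum being over $1\le i<j\le m$ with $j\ge n+2$, and put
\[
J(s,W,f)=\int_{N\bs SO_{2n+1}}\int_{\ov X}W(g)\,f_s(\ov xg)\,\psi(x_{n+1,n+2})\,dx\,dg .
\]
For $k=0$ the integral over $\ov X$ and its character are omitted. These are the integrals of \cite{GPR}, \cite{Gi} and \cite{So1}, written in Chevalley coordinates. We put
\[
J_{n,m;a,b}(s)=J(s,\ov W_b^B,f^\circ).
\]

\begin{lem}\label{SOconv}
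The integral $J(s,W,f)$ converges absolutely in a right half-plane depending only on $a$ and $b$. Moreover, let $m>n$, let $\cN$ be a continuous seminorm on $\cW_a^A$, and let $q\ge0$. Then
\[
\int_{N\bs SO_{2n+1}}\int_{\ov X}|W(g)|\,\cN(\mathbf f_s(\ov xg))\,\|\ov x\|^q\,dx\,dg
\]
converges locally uniformly in a right half-plane depending only on $a$, $b$, $\cN$ and $q$.
\end{lem}

\begin{proof}
For $m\le n$, use \eqref{gauge} and, if $k\ge1$, Lemma \ref{conv}. Let $m>n$. Write $g=t\kappa$ and $\ov xt=t\ov x'$. Let $\ov x'=u\gamma\kappa'$, with $u$ and $\gamma$ as in the definition of a section. Viewing $x'$ as an alternating matrix, we have $|\det\gamma|_F=|\det(1+x'x'^*)|_F^{-1/2}\ll\|\ov x'\|^{-1}$ and $\|\gamma\|\le\|\ov x'\|$. By moderate growth, the integrand in the variables $t,\kappa,x'$ is
\[
\ll|W(t\kappa)|\,\|t\|^{q'}|\det t|_F^{\re s}\,\|\ov x'\|^{q'-\re s},
\]
with $q'$ independent of $s$. Now apply \eqref{gauge}.
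\end{proof}

We recall the invariance of $J$, with the following notation.
\[
\begin{array}{c|c|c|c|c|c}
 &(G,H)&(\varphi,\varphi')&V'&v_0&v_1,\dots,v_k\\ \hline
m\le n&(SO_{2n+1},SO_{2m})&(W,f_s)&V_{2m}&e_{-n-1}+e_{n+1}&e_{m+1},\dots,e_n\\
m>n&(SO_{2m},SO_{2n+1})&(f_s,W)&V_{2n+1}&e_{-n-1}-e_{n+1}&e_{-m},\dots,e_{-n-2}
\end{array}
\]
Thus $H=SO(V')$. The stabilizer in $G$ of the flag $\langle v_1\rangle\subset\dots\subset\langle v_1,\dots,v_k\rangle$ has Levi factor $GL_1^k\times SO(V'\oplus Fv_0)$. Let $U$ be its unipotent radical, so that $U=(U\cap N)\ov X$.

There is an $H$-invariant character $\psi_U$ of $U$ with $\varphi(ug)=\psi_U(u)\varphi(g)$ for $u\in U\cap N$. For $m<n$ it is trivial on $\exp(e_n\wedge V')$. For $m>n+1$ it takes $\exp(v\wedge e_{-n-2})$ to $\psi((v,v_0))$, for $v\in V_{2n+2}$. In both cases, the integral over $\ov X$ in $J$ is $\int_{(U\cap N)\bs U}\varphi(ug)\psi_U^{-1}(u)\,du$. Writing $J[\varphi,\varphi']$ for $J(s,W,f)$, we therefore have
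\begin{equation}\label{Bessel}
J[R(uh)\varphi,R(h)\varphi']=\psi_U(u)\,J[\varphi,\varphi']\qquad(u\in U,\ h\in H).
\end{equation}
For $\re s$ large, $J$ is continuous in each argument.

For $t\in A_k$, let $\iota(t)\in G$ be $\diag(1_m,t)\in GL_n$ if $m\le n$, and $\diag(1_{n+1},t^\vee)\in GL_m$ if $m>n$. In both cases $\iota(t)v_p=t_pv_p$. With $\varphi$ and $\varphi'$ of class one, we define
\begin{equation}\label{Sdef}
S_s(t)=\delta_{GL_k}^{-1/2}(t)\,|\det t|_F^{-(n+m)/2}\,J[R(\iota(t))\varphi,\varphi'] .
\end{equation}
So $S_s(1)=J_{n,m;a,b}(s)$. For each $p\le k$ there is $X\in\mathrm{Lie}(U)$ with $\Ad(\iota(t))X=y_pX$ and $d\psi_U(X)\ne0$. The argument that gave \eqref{gauge} thus shows that, for some $q$ depending on $s$ and for every $\ell$,
\begin{equation}\label{Sbound}
|S_s(t)|\ll_\ell\|t\|^q\prod_{p=1}^k(1+y_p)^{-\ell}.
\end{equation}

\subsection{Barnes integral expressions}

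For $k\ge1$ and $t\in A_k$ put
\[
B(s;t)=\int_{(\sigma+i\R)^k}\Theta(w)\,\wh W^A_{-w}(t)\,d\mu_k(w).
\]
Here $\sigma>\max_i|\re b_i|$ if $m<n$, and $\sigma>\max_j|\re c_j|$ if $m>n+1$. For $k=0$ put $B=1$. For an invariant differential operator $D$ on $A_k$, put $B_D(s)=(DB)(s;1)$.

\begin{prop}\label{Barnes}
Let $k\ge1$.
\begin{itemize}
\item[(1)] The integral $B(s;t)$ converges absolutely, together with its derivatives in $t$, and is independent of $\sigma$. Each $B_D$ is an entire function of order at most $1$.
\item[(2)] If $m<n$, then $B_D(s)=O(|s|^{-\ell})$ for every $\ell$, as $s\to\pm\infty$ along the real axis.
\item[(3)] If $m>n+1$, then $B_D(\frac12+iT)=O(|T|^qe^{-\pi dk(k+1)|T|/4})$ for some $q$, as $T\to\pm\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Write $w_p=\sigma+ix_p$ and $\tau=\pi d/4$, and put
\[
\Phi(x)=\Bigl|\Theta(w)\prod_{p<p'}\GF(w_p-w_{p'})^{-1}\Bigr| .
\]
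By Lemma \ref{inversion}, it is enough to estimate polynomially weighted $L^2(\R^k)$-norms of $\Phi$. By symmetry we may assume $|x_1|\ge\dots\ge|x_k|$, so that
\[
\sum_{p<p'}\bigl(|x_p+x_{p'}|+|x_p-x_{p'}|\bigr)=2\sum_p(k-p)|x_p| .
\]
In vertical strips, $|\GF(z)|$ behaves like $e^{-\tau|\im z|}$ up to polynomial factors. The factors of $\Theta$ that involve only $w_p$ thus contribute $e^{-2\tau k|x_p|}$ in both cases. Hence, locally uniformly in $s$ and $\sigma$,
\begin{equation}\label{Phibound}
\Phi(x)\ll(1+|x|)^q\exp\Bigl(-2\tau\sum_pp\,|x_p|\Bigr).
\end{equation}
This gives convergence and holomorphy. Independence of $\sigma$ follows from Cauchy's theorem in the variable $w_1+\dots+w_k$, the differences $w_p-w_{p'}$ being fixed. So $B_D$ is entire.

To bound its order, take $\sigma=|s|+C_0$ with $C_0$ large. The arguments $z$ of the gamma factors in $\Theta$ then satisfy $1\le\re z\le3\sigma$. In that range Stirling's formula gives
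\[
\log|\GF(z)|=-\tau|\im z|+O(\sigma\log(\sigma+|\im z|)).
\]
Thus $\Phi(x)\le(\sigma+|x|)^{C\sigma}e^{-2\tau\sum|x_p|}$, whence $|B_D(s)|\le\sigma^{C'\sigma}$. This proves (1).

For (2) we use Cauchy's beta integral
\[
\frac1{\Gamma(z+\xi)\Gamma(z-\xi)}=\frac1{\pi\Gamma(2z-1)}\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{2z-2}e^{2i\xi\theta}\,d\theta\qquad(\re z>\tfrac12),
\]
with $z=d(\frac12+w_p)/2$ and $\xi=dc_j/2$. Given $\ell$, we fix $\sigma$ so large that we may integrate by parts $\ell$ times without boundary terms. For real $s$ this gives
\[
|\GF(\tfrac12+w_p\pm c_j)|^{-1}\ll(1+|s|)^{-\ell}(1+|x_p|)^qe^{2\tau|x_p|}.
\]
So \eqref{Phibound} holds uniformly for real $s$, with an extra factor $(1+|s|)^{-\ell}$.

For (3), fix $\sigma$ and note that $|x_p+T|+|x_p-T|=2\max(|x_p|,|T|)$. Up to a factor polynomial in $x$ and $T$, the function $\Phi(x)$ is then at most
\[
\exp\Bigl(-2\tau\sum_p\bigl(m\max(|x_p|,|T|)-(m-p)|x_p|\bigr)\Bigr)\le\exp\Bigl(-2\tau\sum_pp\max(|x_p|,|T|)\Bigr).
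\]
Taking weighted $L^2$-norms gives the result.
\end{proof}

The main step is the computation of the Whittaker transform of $S_s$. It is carried out in the next two subsections.

\begin{prop}\label{transform}
Let $k\ge1$ and let $\re s$ be large. For all sufficiently large $\sigma$ and all $w\in(\sigma+i\R)^k$,
\[
\int_{A_k}S_s(t)\,\wh W_w^A(t)\,dt=\cL(s)\,\Theta(w).
\]
\end{prop}

Granting this, we obtain our main result.

\begin{thm}\label{main}
Let $F=\R$ or $\C$, and let $n,m\ge1$, $a\in\C^m$ and $b\in\C^n$ be arbitrary. For $\re s$ large we have $S_s(t)=\cL(s)B(s;t)$ for all $t\in A_k$. In particular,
\[
J_{n,m;a,b}(s)=\cL(s)\int_{(\sigma+i\R)^k}\Theta(w)\,W^A_{-w}(1_k)\,d\mu_k(w),
\]
with $\Theta$ as in \eqref{Theta}. The last integral is an entire function of $s$, and is invariant under $(s,a)\to(1-s,-a)$.
\end{thm}

\begin{proof}
For $k=0$, the Iwasawa decomposition turns $J_{n,m;a,b}(s)$ into the integral of Proposition \ref{base} with $\lambda=a+s$. Let $k\ge1$ and let $\sigma$ be large. By \eqref{Sbound}, the continuous function $S_s(t)|\det t|_F^\sigma$ lies in $L^2(A_k)$ and is integrable against $\wh W_0^A$. By Proposition \ref{transform}, its Whittaker transform is $w\mapsto\cL(s)\Theta(\sigma+w)$. Lemma \ref{inversion} and \eqref{Phibound} now give the formula. Finally, $(s,a)\to(1-s,-a)$ replaces $c$ by $-c$, which leaves $\Theta$ unchanged.
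\end{proof}

\begin{rem}
The value $W^A_{-w}(1_k)$ is $1$ for $k=1$ and $2dK_{d(w_1-w_2)/2}(2\pi d)$ for $k=2$. In general it is itself a Barnes integral, by \cite[Proposition 1.5]{IS1}. For $m=n-1$ and $F=\R$ we recover the formula of \cite{IS1}, with measures normalized as in Section 1.1. The first case with $m>n+1$ reads
\[
\frac{J_{n,n+2;a,b}(s)}{\cL(s)}=\frac1{4\pi i}\int_{\sigma+i\R}
\frac{\prod_{j=1}^{n+2}\GF(w+s-\frac12+a_j)\,\GF(w-s+\frac12-a_j)}{\GF(2w)\prod_{i=1}^n\GF(w+\frac12+b_i)\,\GF(w+\frac12-b_i)}\,dw .
\]
\end{rem}

\subsection{The case $m<n$}

\begin{proof}[Proof of Proposition \ref{transform} for $m<n$]
Since $\iota(t)$ commutes with $SO_{2m}$, the Iwasawa decomposition of $SO_{2m}$ gives
\begin{equation}\label{Iw}
J[R(\iota(t))\ov W^B_b,f_s^\circ]=\int_{N\bs GL_m}\int_{\ov X}\ov W_b^B(\ov x\diag(g,t))\,W^A_{a+s}(g)\,|\det g|_F^{-m/2}\,dx\,dg .
\end{equation}
We apply Lemma \ref{descent} to the group $GL_n$, with $M=GL_m\times GL_k$,
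\[
\lambda=(a+s,w),\qquad\varphi(\gamma)=\ov W_b^B(\gamma)\,|\det\gamma|_F^{-n/2}.
\]
Suppose that $\re s$ and $\sigma-\re s$ are large. The hypotheses of that lemma then hold for all $w\in(\sigma+i\R)^k$, by \eqref{gauge}, \eqref{positive} and Lemma \ref{conv}.

The left side in Lemma \ref{descent} is $\int_{A_n}\wh W_\lambda^A\wh W_b^B\,dt$. By Proposition \ref{base}, it equals
\[
\cL(s)\,\frac{\prod_{p,i}\GF(w_p\pm b_i)}{\prod_{p,j}\GF(\frac12+w_p+c_j)\,\prod_{p<p'}\GF(w_p+w_{p'})} .
\]
On the right side, the product of gamma factors is $\prod_{p,j}\GF(\frac12+w_p-c_j)$. We have $\ov U_P=\ov X$ and $\delta_P^{1/2}(\diag(g,t))=|\det g|_F^{k/2}|\det t|_F^{-m/2}$. By \eqref{Iw} and \eqref{Sdef}, the integral on the right is therefore $\int_{A_k}S_s(t)\wh W_w^A(t)\,dt$. The assertion follows.
\end{proof}

\subsection{The case $m>n+1$}

\begin{proof}[Proof of Proposition \ref{transform} for $m>n+1$]
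For $\eta\in M_{n,k}(F)$, $\xi\in M_{1,k}(F)$ and $h\in GL_k$, define the following elements of $GL_m$:
\[
\omega=\begin{pmatrix}&1_{n+1}\\1_k&\end{pmatrix},\qquad
u(\eta,\xi)=\begin{pmatrix}1_n&&\eta\\&1&\xi\\&&1_k\end{pmatrix},\qquad
h^\flat=\begin{pmatrix}1_{n+1}&\\&h\end{pmatrix}.
\]
For $\ov x\in\ov X$ and $g\in SO_{2n+1}$ put
\[
\xi(x)=(x_{n+1,n+2},\dots,x_{n+1,m}),\qquad
W_{x,g}=R\bigl(\omega^{-1}u(0,\xi(x))\bigr)\,\mathbf f_s^\circ(\ov xg)\in\cW_a^A .
\]
Let $\nu\in(i\R)^k$ and $z\in\C$, and put $w=\frac12+s-z-\nu$. Then
\begin{equation}\label{wc}
w_p+c_j=2s-z+a_j-\nu_p,\qquad w_p-c_j=1-z-a_j-\nu_p .
\end{equation}
Using the integrals of Section 2.1 for the pair $GL_m\times GL_k$, we define
\[
T^\vee(s,z)=\int_{N\bs SO_{2n+1}}\int_{\ov X}\ov W_b^B(g)\,Z^\vee(z,W_{x,g},\ov W_\nu^A)\,dx\,dg .
\]
We define $T^\flat(s,z)$ in the same way, with $Z^\flat$ in place of $Z^\vee$. Absolute convergence of $T^\vee$ or $T^\flat$ will mean that of the full multiple integral. Put $\Theta^+(w)=\Theta(w)/\prod_{p,j}\GF(w_p-c_j)$.

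\medskip\noindent{\bf Claim 1.} {\it Let $z$ lie in a bounded set on which $\re(z+a_j)>0$ for all $j$, and let $\re s$ be large. If $T^\vee(s,z)$ converges absolutely, then}
\[
T^\vee(s,z)=\cL(s)\,\Theta^+(w)\prod_{p,j}\GF(z+a_j+\nu_p).
\]

\noindent{\it Proof of Claim 1.}
We apply Lemma \ref{descent}, with $\psi$ and $\psi^{-1}$ interchanged, to the group $SO_{2m-1}$. We take $p=k$ and $\lambda=(\frac12-w,b)$, and we let $\varphi$ be the restriction of $f_s^\circ$. The left side is $\int_{A_{m-1}}\wh W^A_{a+s}(\diag(t,1))\wh W_\lambda^B(t)\,dt$. By Proposition \ref{base} and \eqref{wc}, it equals
\[
\cL(s)\prod_{p,j}\GF(z+a_j+\nu_p)\,\GF(w_p+c_j).
\]
The product of gamma factors on the right side is the denominator of $\Theta(w)$, the terms with $p=p'$ coming from the short roots. It remains to identify the integral on the right with $T^\vee(s,z)$.

The element $\omega\in K$ takes $e_p$ to $e_{n+1+p}$ for $p\le k$, and $e_{k+i}$ to $e_i$ for $i\le n+1$. So $M$ consists of the elements $\diag(h,1_{n+1})\,\omega^{-1}g\omega$ with $h\in GL_k$ and $g\in SO_{2n+1}$, and $\delta_P=|\det h|_F^{2n+k}$.

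The unipotent radical of the stabilizer of $\langle e_{-n-2},\dots,e_{-m}\rangle$ in $SO_{2m}$ consists of the elements $u(\eta,\xi)\ov x$. The group $\omega\ov U_P\omega^{-1}$ is the subgroup fixing $v_0=e_{-n-1}-e_{n+1}$. Since
\[
u(\eta,\xi)\,\ov x\,v_0=v_0+\sum_p(x_{n+1,n+1+p}-\xi_p)\,e_{-n-1-p},
\]
this subgroup consists of the elements $u(\eta,\xi(x))\ov x$. Its Haar measure is $d\eta\,dx$.

We move $\diag(h,1_{n+1})$ to the left of $\ov u$, which replaces $\delta_P^{1/2}$ by $\delta_P^{-1/2}$. The value of $\varphi$ that then occurs is
\[
f_s^\circ\bigl(\diag(h,1_{n+1})\,\omega^{-1}u(\eta,\xi(x))\,\ov xg\bigr)
=|\det h|_F^{s+(m-2)/2}\,W_{x,g}\begin{pmatrix}h&&\\\eta&1_n&\\&&1\end{pmatrix}.
\]
It is integrated against $\ov W_b^B(g)\ov W^A_\nu(h)|\det h|_F^{z-s-n-k/2}$. The total exponent of $|\det h|_F$ is $z-(m-k)/2$. So the integral over $h$ and $\eta$ is $Z^\vee(z,W_{x,g},\ov W^A_\nu)$, and the claim is proved.

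\medskip\noindent{\bf Claim 2.} {\it If $T^\flat(s,z)$ converges absolutely, then so does $\int_{A_k}S_s(t)\wh W_w^A(t)\,dt$, and the two are equal.}

\medskip\noindent{\it Proof of Claim 2.}
Since $\bigl(\begin{smallmatrix}&1\\h&\end{smallmatrix}\bigr)=h^\flat\omega$, we have
\[
Z^\flat(z,W_{x,g},\ov W^A_\nu)=\int_{N\bs GL_k}f_s^\circ\bigl(h^\flat u(0,\xi(x))\,\ov xg\bigr)\,\ov W^A_\nu(h)\,|\det h|_F^{z-s-k/2}\,dh .
\]
Put $\ov x'=h^\flat\ov x(h^\flat)^{-1}$. Then $\xi(x')=\xi(x)h^{-1}$ and $dx=|\det h|_F^{n+k}dx'$. As $h^\flat$ commutes with $g$,
\[
f_s^\circ\bigl(h^\flat u(0,\xi(x))\,\ov xg\bigr)=f_s^\circ\bigl(u(0,\xi(x'))\,\ov x'gh^\flat\bigr)=\psi(x'_{n+1,n+2})\,f_s^\circ(\ov x'gh^\flat).
\]
We integrate over $x'$ and $g$ first. Using $\nu+z-s=\frac12-w$ and $n+(k+1)/2=(n+m)/2$, we find that
\[
T^\flat(s,z)=\int_{N\bs GL_k}J[R(h^\flat)f_s^\circ,\ov W_b^B]\;\ov W^A_{-w}(h)\,|\det h|_F^{(n+m)/2}\,dh .
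\]
The claim follows on putting $h=t^\vee$ and using \eqref{dual} and \eqref{Sdef}.

\medskip

The two claims apply in different ranges of $z$, which we now connect. By Proposition \ref{JacquetRS} and \eqref{positive}, we can choose $z_1>\max_j|\re a_j|$, independent of $\nu$, with the following property. For all $W\in\cW^A_a$, the integral $Z^\vee(z,W,\ov W^A_\nu)$ converges absolutely when $\re z\ge z_1$, and $Z^\flat(z,W,\ov W^A_\nu)$ converges absolutely when $\re z\le-z_1$. Let $\Omega$ be the disc $|z|<z_1+1$, and let $\Omega^\pm$ be its part where $\pm\re z>z_1$.

On $\Omega^+$ and $\Omega^-$ respectively, the integrals of the absolute values in $Z^\vee$ and $Z^\flat$ are bounded by a continuous seminorm $\cN(W)$ that is independent of $z$ and $\nu$. By moderate growth, $\cN(W_{x,g})\le\|\ov x\|^q\cN'(\mathbf f_s^\circ(\ov xg))$ for some $q$ and some continuous seminorm $\cN'$. So Lemma \ref{SOconv} provides $s_0$, independent of $\nu$, such that for $\re s>s_0$ the integral $T^\vee$ converges absolutely on $\Omega^+$, and $T^\flat$ on $\Omega^-$. They are holomorphic in $s$ there. We take $s_0$ so large that $\cL(s)\Theta^+(w)$ is also holomorphic for $\re s>s_0$ and $z\in\Omega$.

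Now fix $\nu$. By \eqref{FE} and \eqref{wc},
\[
E(z,W):=\frac{Z^\vee(z,W,\ov W^A_\nu)}{\prod_{p,j}\GF(z+a_j+\nu_p)}=\frac{Z^\flat(z,W,\ov W^A_\nu)}{\prod_{p,j}\GF(w_p-c_j)} .
\]
This is entire in $z$ and continuous in $W$. By the Banach--Steinhaus theorem, it is bounded for $z\in\Omega$ by one continuous seminorm of $W$. Hence, by Lemma \ref{SOconv} again,
\[
\int_{N\bs SO_{2n+1}}\int_{\ov X}\ov W_b^B(g)\,E(z,W_{x,g})\,dx\,dg
\]
is holomorphic in $z\in\Omega$ once $\re s$ is large in terms of $\nu$. By Claim 1 it equals $\cL(s)\Theta^+(w)$ on $\Omega^+$, and so on all of $\Omega$. On $\Omega^-$ this says that $T^\flat(s,z)=\cL(s)\Theta(w)$. By analytic continuation in $s$, the last identity holds for all $\re s>s_0$, whatever $\nu$ may be.

Finally, fix $s$ with $\re s>s_0$. By Claim 2, the identity of Proposition \ref{transform} holds for $w=\frac12+s-z-\nu$ with $z\in\Omega^-$. Its left side converges absolutely for these $z$, and also for $-\re z$ large by \eqref{Sbound}. By convexity it converges absolutely, and is holomorphic, for all $\re z<-z_1$. The right side is holomorphic there too. So the identity holds for all such $z$ and all $\nu$. This completes the proof of Proposition \ref{transform}, and hence that of Theorem \ref{main}.
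\end{proof}

\subsection{$K$-finite data}

The function $B(s;t)$ governs all $K$-finite zeta integrals of the same representations.

\begin{prop}\label{Kfinite}
Let $W\in\ov\cW^B_b$ and the section $\mathbf f_s$ be $K$-finite. Then $J(s,W,f)/\cL(s)$ is a finite linear combination of the functions $B_D(s)$, with coefficients in $\C(s)$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{setup}, with $\varphi$ and $\varphi'$ of class one and $\re s$ large. Let $\fr g$, $\fr h$, $\fr u$, $\fr k$ and $\fr a$ be the real Lie algebras of $G$, $H$, $U$, $K\subset G$ and $\iota(A_k)$. Let $\cU$ denote the complexified enveloping algebra. For $D\in\cU(\fr g)$ put $\beta(D)=J[R(D)\varphi,\varphi']$.

By Kostant's theorem, $W$ is a derivative of $\ov W^B_b$, and for $\re s$ large $f_s^\circ$ generates the space of sections. The restriction to $K$ of a derivative of $f_s^\circ$ is polynomial in $s$. Applying Cramer's rule in a $K$-isotypic subspace, we see that $f_s$ is a $\C(s)$-linear combination of derivatives of $f_s^\circ$. By \eqref{Bessel}, derivatives of $\varphi'$ may be transferred to $\varphi$. So it suffices to treat the functions $\beta(D)$. For $D\in\cU(\fr a)$ the assertion follows from Theorem \ref{main}.

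Let $K^+$ be the group of unitary elements of $O(V')$, extended by the identity on the orthogonal complement of $V'$. Fix $\theta\in K^+$ of determinant $-1$. The group $K^+$ preserves $\fr g$, $\fr h$, $\fr k$, $\fr u$ and $\psi_U$, and it centralizes $\fr a$. Put $\beta^+=\frac12(\beta+\beta\circ\Ad\theta)$. By \eqref{Bessel}, $\beta^+$ is $K^+$-invariant and
\begin{equation}\label{rules}
\beta^+(DX)=0\ \ (X\in\fr k),\qquad\beta^+(XD)=d\psi_U(X)\beta^+(D)\ \ (X\in\fr u).
\end{equation}
If $Z$ is a $\theta$-invariant element of the center of $\cU(\fr g)$ or of $\cU(\fr h)$, then $\beta^+(ZD)$ is $\beta^+(D)$ times a polynomial in $s$.

The center of the enveloping algebra of $SO_{2m}$ contains the symmetrized Pfaffian $\mathrm{Pf}$, which changes sign under $\theta$. We have $\beta(\mathrm{Pf}\cdot D)=\chi(s)\beta(D)$, where $\chi(s)$ is a nonzero constant times $c_1\cdots c_m$. Hence
\[
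\beta(D)=\beta^+(D)+\chi(s)^{-1}\beta^+(\mathrm{Pf}\cdot D).
\]
Since $\beta^+=\beta$ on $\cU(\fr a)$, it is enough to show that every $\beta^+(D)$ lies in the $\C[s]$-span of $\beta^+(\cU(\fr a))$.

Let $\fr p^0$ be the space of Hermitian elements of the Lie algebra of $SO(V'\oplus Fv_0)$. Then $\fr g=\fr u\oplus\fr a\oplus\fr p^0\oplus\fr k$. For the form $\re\tr(XY)$, the orthogonal complement of $\fr u\oplus\fr k$ is $\fr a\oplus\fr p^0$. For $Y\in\fr g$, let $Y'$ be its orthogonal projection to $\fr h$, that is, its compression to $V'$.

\medskip\noindent{\bf Claim.} {\it The algebra of $K^+$-invariant polynomials on $\fr a\oplus\fr p^0$ is generated by the coordinates $x_1,\dots,x_k$ on $\fr a$ and the coefficients of $\det(T-Y)$ and $\det(T-Y')$.}

\medskip\noindent{\it Proof of Claim.}
Write the $\fr p^0$-component of $Y$ as $\bigl(\begin{smallmatrix}Y'&v\\v^*&0\end{smallmatrix}\bigr)$. If $F=\R$, then $K^+=O(V'_+)\times O(V'_-)$, where $V'_\pm$ are the positive and negative parts of $V'$. Here $Y'$ ranges over $V'_+\otimes V'_-$, and $v$ over one of $V'_\pm$. If $F=\C$, then $K^+$ is a compact orthogonal group, $Y'$ ranges over its adjoint representation, and $v$ over its standard representation.

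By the first fundamental theorem for orthogonal groups \cite{We}, the invariants are spanned by complete contractions. In both cases they are therefore generated by the functions $\tr (Y')^j$ and $v^*(Y')^jv$. The former are polynomials in the coefficients of $\det(T-Y')$. The latter are polynomials in the stated generators, because
\[
\det(T-Y)=\prod_p(T^2-x_p^2)\cdot\det(T-Y')\cdot\Bigl(T-\sum_{j\ge0}T^{-j-1}\,v^*(Y')^jv\Bigr)
\]
and the first two factors are monic in $T$. This proves the claim.

\medskip

We finish by induction on the degree of $D$. By averaging, we may assume that $D$ is $K^+$-invariant. We regard its symbol as a polynomial on $\fr g$. The coefficients of $\det(T-Y)$ and $\det(T-Y')$ are the symbols of $\theta$-invariant central elements of $\cU(\fr g)$ and $\cU(\fr h)$. By the claim, we can subtract from $D$ a sum of products $ZZ'D_0$ of the same degree, with $Z,Z'$ such central elements and $D_0\in\cU(\fr a)$, so that the symbol of the difference vanishes on $\fr a\oplus\fr p^0$. Each $\beta^+(ZZ'D_0)$ has the required form. By the Poincar\'e--Birkhoff--Witt theorem, the difference is a sum of terms $XD_1$ $(X\in\fr u)$, $D_1X$ $(X\in\fr k)$ and $D_1$, with $D_1$ of lower degree. So \eqref{rules} and the induction hypothesis complete the proof.
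\end{proof}

\begin{thm}\label{SOzeros}
Let $a\in\C^m$ and $b\in\C^n$ be arbitrary. Let $E(s)$ be a finite linear combination, with coefficients in $\C[s]$, of quotients $J(s,W,f)/\cL(s)$ in which $W\in\ov\cW_b^B$ and $\mathbf f_s$ are $K$-finite. Then $E$ extends meromorphically to $\C$ with finitely many poles, and the following hold.
\begin{itemize}
\item[(1)] If $m=n$ or $m=n+1$, then $E$ is a rational function.
\item[(2)] In all other cases, $E$ has infinitely many zeros.
\end{itemize}
In particular, $J_{n,m;a,b}(s)$ is a nonzero polynomial multiple of $\cL(s)$ if and only if $m=n$ or $m=n+1$.
\end{thm}

\begin{proof}
The continuation and (1) follow from Propositions \ref{Kfinite} and \ref{Barnes}. Let $k\ge1$, and suppose that $E$ has only finitely many zeros. By the same propositions, there is a nonzero polynomial $Q$ such that $QE$ is entire of order at most $1$. By Hadamard's theorem, $QE$ is a nonzero polynomial times $e^{\gamma s}$. Such a function cannot tend to $0$ in both directions along a line. But $QE$ does so, along $\R$ if $m<n$ and along $\frac12+i\R$ if $m>n+1$, by parts (2) and (3) of Proposition \ref{Barnes}. This contradiction proves (2). The last assertion follows from (2) and Theorem \ref{main}.
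\end{proof}

\begin{thebibliography}{GiPR}

\bibitem[BDK]{BDK} N. Belousov, S. Derkachov and S. Khoroshkin, \emph{BC Toda chain II: symmetries. Dual picture}, arXiv:2603.16387.

\bibitem[Bu]{Bu} D. Bump, \emph{The Rankin--Selberg method: a survey}, in: Number theory, trace formulas and discrete groups, Academic Press, 1989, 49--109.

\bibitem[GPR]{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[Gi]{Gi} D. Ginzburg, \emph{$L$-functions for $SO_n\times GL_k$}, J. Reine Angew. Math. 405 (1990), 156--180.

\bibitem[GiPR]{GiPR} D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997), no. 611.

\bibitem[Ha]{Ha} M. Hashizume, \emph{Whittaker functions on semisimple Lie groups}, Hiroshima Math. J. 12 (1982), 259--293.

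\bibitem[HM]{HM} J. Hoffstein and M. R. Murty, \emph{$L$-series of automorphic forms on $GL(3,\R)$}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989, 398--408.

\bibitem[Hu]{Hu} P. Humphries, \emph{Archimedean newform theory for $GL_n$}, arXiv:2008.12406.

\bibitem[HJ]{HJ} P. Humphries and Y. Jo, \emph{Test vectors for archimedean period integrals}, Publ. Mat. 68 (2024), 139--185.

\bibitem[IoS]{IoS} N. Iorgov and V. Shadura, \emph{Wave functions of the Toda chain with boundary interaction}, Theoret. and Math. Phys. 142 (2005), 289--305.

\bibitem[I]{I} T. Ishii, \emph{Whittaker functions on orthogonal groups of odd degree}, arXiv:1102.2458.

\bibitem[IMi]{IMi} T. Ishii and T. Miyazaki, \emph{Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, Represent. Theory 26 (2022); arXiv:2006.04095.

\bibitem[IMo]{IMo} T. Ishii and T. Moriyama, \emph{Spinor $L$-functions for generic cusp forms on $GSp(2)$ belonging to principal series representations}, Trans. Amer. Math. Soc. 360 (2008), 5683--5709.

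\bibitem[IS1]{IS1} T. Ishii and E. Stade, \emph{Archimedean zeta integrals on $GL_n\times GL_m$ and $SO_{2n+1}\times GL_m$}, Manuscripta Math. 141 (2013), 485--536; arXiv:1102.2457.

\bibitem[IS2]{IS2} T. Ishii and E. Stade, \emph{Archimedean zeta integrals on $SO_{2n}\times GL_n$ and $Sp_{2n}\times GL_n$}, arXiv:2610.36489.

\bibitem[J1]{J1} H. Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France 95 (1967), 243--309.

\bibitem[J2]{J2} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in: Automorphic forms and $L$-functions II, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.

\bibitem[JPS]{JPS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[KMS]{KMS} S. Kato, A. Murase and T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. 55 (2003), 1--64.

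\bibitem[KL]{KL} S. Kharchev and D. Lebedev, \emph{Eigenfunctions of $GL(N,\R)$ Toda chain: the Mellin--Barnes representation}, arXiv:hep-th/0004065.

\bibitem[Kos]{Kos} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969), 627--642.

\bibitem[Koz]{Koz} K. K. Kozlowski, \emph{Unitarity of the SoV transform for the Toda chain}, Comm. Math. Phys. 334 (2015); arXiv:1306.4967.

\bibitem[So1]{So1} D. Soudry, \emph{Rankin--Selberg convolutions for $SO_{2l+1}\times GL_n$: local theory}, Mem. Amer. Math. Soc. 105 (1993), no. 500.

\bibitem[So2]{So2} D. Soudry, \emph{On the archimedean theory of Rankin--Selberg convolutions for $SO_{2l+1}\times GL_n$}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 161--224.

\bibitem[St1]{St1} E. Stade, \emph{Mellin transforms of $GL(n,\R)$ Whittaker functions}, Amer. J. Math. 123 (2001), 121--161.

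\bibitem[St2]{St2} E. Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002), 201--219.

\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem[We]{We} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
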